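\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{qn}[theorem]{Question}
\newtheorem*{problem}{Boundedness Problem for Canonical Maps}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Unbounded canonical degrees of smooth fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth minimal variety of general type of dimension at most three, a generically finite canonical map has bounded degree. We show that no such bound exists in any dimension $n\geq4$, even if the canonical divisor is ample and the geometric genus is fixed. For every $N\geq1$ we construct a smooth canonically polarized fourfold with $p_g=9$ whose canonical map has degree $64N$. The boundedness of the fibers of canonical maps of fiber type fails in the same dimensions.
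\end{abstract}
\maketitle

All varieties in this paper are complex and projective. We begin with the invariants that we wish to compare.

\begin{definition}
Let $X$ be a smooth variety of dimension $n$. We call $X$ minimal of general type if $K_X$ is nef and big, and canonically polarized if $K_X$ is ample. Its geometric genus is $p_g(X)=h^0(X,K_X)$, its irregularity is $q(X)=h^0(X,\Omega^1_X)$, and its canonical map is the rational map
\[\varphi_X:X\dashrightarrow\PP^{p_g(X)-1}\]
defined by $|K_X|$. If $\varphi_X$ is generically finite, its degree onto its image is the \textbf{canonical degree} of $X$. If the image has dimension strictly between $0$ and $n$, then $\varphi_X$ is \textbf{of fiber type}.
\end{definition}

The canonical degree of a curve is one or two. Beauville proves in \cite{Be} that the canonical degree of a surface is at most $36$. Indeed, a nondegenerate surface in $\PP^{p_g-1}$ has degree at least $p_g-2$, so the Bogomolov--Miyaoka--Yau inequality gives
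\begin{equation*}
(p_g-2)\deg\varphi_X\leq K_X^2\leq9\chi(\OO_X)\leq9(p_g+1).\tag{$*$}
\end{equation*}
He also bounds the genus of the fibers when $\varphi_X$ is of fiber type.

Both statements extend to Gorenstein minimal threefolds. Hacon bounds the canonical degree by $576$ in \cite{Ha}, and Du and Gao lower this to $360$ in \cite{DG1}. Chen and Hacon bound the birational invariants of the fibers in \cite{CH}. The hypothesis on the singularities matters: by \cite{Ha}, the canonical degree is unbounded among minimal threefolds with non-Gorenstein terminal singularities. In higher dimensions one is led to the following problem.

\begin{problem}
Fix $n\geq4$ and let $X$ range over the smooth minimal $n$-folds of general type.
\begin{enumerate}
\item[$(i)$] If $\varphi_X$ is generically finite, is its degree bounded in terms of $n$?
\item[$(ii)$] If $\varphi_X$ is generically finite, is $K_X^n\leq C(n)\,p_g(X)$ for a constant $C(n)$?
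\item[$(iii)$] If $\varphi_X$ is of fiber type, are the volume and the geometric genus of a component of its general fiber bounded in terms of $n$?
\end{enumerate}
\end{problem}

As in $(*)$, a positive answer to $(ii)$ would give one to $(i)$. Du and Gao take up $(i)$ in \cite{DG2}. They obtain a bound in each dimension when the canonical map is an abelian cover of $\PP^n$, and they construct smooth minimal fourfolds of canonical degrees $81$ and $128$. To our knowledge, the general problem has remained open. Our first result answers $(i)$ and $(ii)$ negatively.

\begin{thmA}[Theorem \ref{A}]
Let $n\geq4$. For each $N\geq1$ there is a smooth canonically polarized $n$-fold $X_N$ with generically finite canonical map such that
\[p_g(X_N)=3^{n-2},\qquad\deg\varphi_{X_N}=64N,\qquad K_{X_N}^n=N\cdot K_{X_1}^n.\]
For $n=4$ we have $K_{X_N}^4=768N$, and the canonical image is the Segre variety $\PP^2\times\PP^2\subseteq\PP^8$.
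\end{thmA}

Together with \cite{Be,Ha}, this shows that the canonical degree of smooth minimal $n$-folds of general type is bounded exactly when $n\leq3$. The bound cannot be restored by asking that $p_g$ be large, or that the fourfold be regular; see Theorems \ref{A} and \ref{regular}. Our second result answers $(iii)$ negatively.

\begin{thmB}[Theorem \ref{B}]
Let $n\geq4$, $f\in\{1,2,3\}$, and $d\geq3$. For each $N\geq1$ there is a smooth canonically polarized $n$-fold $X$ with $p_g(X)=3^{n-4}(4-f)d$ whose canonical image has dimension $n-f$, such that a smooth model $F$ of any component of a general fiber of $\varphi_X$ satisfies
\[p_g(F)\geq N+1,\qquad{\rm Vol}(K_F)\geq2N.\]
\end{thmB}

Our fourfolds are quotients of a product $S\times Y$ of two surfaces by a diagonal involution. The surface $Y$ varies. Its volume grows, while its anti-invariant two-forms stay the same. The surface $S$ is fixed, and its involution has no fixed points and no nonzero invariant two-forms. The first property of $S$ makes the quotient smooth. The second prevents the many invariant two-forms of $Y$ from contributing to the canonical system.

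Several ingredients are known. Computing the canonical map of a quotient of a product from eigenspaces of forms goes back to \cite{Be}, and it is used to obtain surfaces of high canonical degree in \cite{GPR}. The diagonal involution on a product of bielliptic curves appears in an example of Ein and Lazarsfeld \cite{EL}, and the singular threefolds of \cite{Ha} are the closest precedent for Theorem A. The surfaces $S$ are \'etale double covers of known surfaces with $p_g=0$. What we add is their use to remove the singularities without disturbing the canonical map. We verify every property of these surfaces that we need.

Section 1 collects two lemmas on involutions. Section 2 constructs the surfaces $Y$ and tries out the method in dimension three, where it produces singular varieties. Section 3 constructs the surfaces $S$. Theorems A and B are proved in Sections 4 and 5.

\section{Involutions and Canonical Forms}

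Involutions are always denoted by $\iota$, and $\iota$ acts diagonally on products.

\begin{definition}
Let $Z$ be a smooth variety with an involution $\iota$. Write
\[H^0(Z,K_Z)=H^+(Z)\oplus H^-(Z)\]
for the eigenspaces of the pull-back $\iota^*$ on holomorphic forms of top degree, and let $\psi_Z$ be the rational map defined by $H^-(Z)$. The involution is \textbf{odd} if $H^+(Z)=0$, and \textbf{free} if it has no fixed points.
\end{definition}

\begin{lemma}\label{quot}
Let $S$ be a smooth surface with a free odd involution, let $Y$ be a smooth surface with an arbitrary involution, and let
\[\rho:S\times Y\rightarrow X=(S\times Y)/\iota\]
be the quotient map.
\begin{enumerate}
\item $X$ is smooth and $K_X^4=3K_S^2K_Y^2$. If $K_S$ and $K_Y$ are both ample, or both nef and big, then so is $K_X$.
\item $H^0(X,K_X)=H^0(S,K_S)\otimes H^-(Y)$. If this space is nonzero, then $\varphi_X\circ\rho$ is $\varphi_S\times\psi_Y$ followed by the Segre embedding.
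\item If $\varphi_S$ and $\psi_Y$ are generically finite, then so is $\varphi_X$, and
\[\deg\varphi_X=\tfrac12\deg\varphi_S\cdot\deg\psi_Y.\]
\item $H^0(X,\Omega_X^1)=H^0(S,\Omega_S^1)^\iota\oplus H^0(Y,\Omega^1_Y)^\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal involution is free because it is free on the first factor. So $\rho$ is \'etale of degree two, $X$ is smooth, and $\rho^*K_X=K_{S\times Y}$. Since $K_{S\times Y}^4=6K_S^2K_Y^2$, this proves (1).

Holomorphic forms on $X$ are the invariant holomorphic forms on $S\times Y$. The K\"unneth formula gives (4), as well as
\[H^0(X,K_X)=\big(H^+(S)\otimes H^+(Y)\big)\oplus\big(H^-(S)\otimes H^-(Y)\big).\]
Here $H^+(S)=0$ and $H^-(S)=H^0(S,K_S)$, which proves (2). Comparing degrees in (2) gives (3).
\end{proof}

The varying factor will be a bidouble cover of an abelian surface.

\begin{lemma}\label{bidouble}
Let $A$ be an abelian surface with a nonzero holomorphic two-form $\Omega$. Let $L_1,L_2$ be line bundles with $L_1+L_2$ ample, and let $f_i\in H^0(A,2L_i)$ define nonempty smooth divisors meeting transversally. Let $\pi:Y\rightarrow A$ be the cover
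\[z_1^2=f_1,\qquad z_2^2=f_2\]
in the total space of $L_1\oplus L_2$, with $\iota(z_1,z_2)=(-z_1,-z_2)$. Then:
\begin{enumerate}
\item $Y$ is a smooth connected surface, and $K_Y=\pi^*(L_1+L_2)$ is ample.
\item The anti-invariant two-forms are
\[H^-(Y)=\Big\{\Big(\frac{a}{z_1}+\frac{b}{z_2}\Big)\pi^*\Omega\ \Big|\ a\in H^0(A,L_1),\ b\in H^0(A,L_2)\Big\},\]
while $\dim H^+(Y)=1+h^0(A,L_1+L_2)$.
\item Every invariant holomorphic one-form on $Y$ is pulled back from $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Smoothness follows from the assumptions on the branch divisors. We have
\begin{equation}\label{push}
\pi_*\OO_Y=\OO_A\oplus\OO_A(-L_1)\oplus\OO_A(-L_2)\oplus\OO_A(-L_1-L_2),
\end{equation}
and $\iota$ acts on the four summands with signs $+,-,-,+$. Each $2L_i$ is represented by a nonzero effective divisor, so only the first summand has sections. Hence $Y$ is connected. The divisor of $\pi^*\Omega$ is $\{z_1z_2=0\}$, which gives (1).

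It follows that every holomorphic two-form is $\sigma\,\pi^*\Omega/(z_1z_2)$ for a unique section $\sigma$ of $\pi^*(L_1+L_2)$. By \eqref{push}, the space of these sections is
\[H^0(L_1+L_2)\oplus H^0(L_2)z_1\oplus H^0(L_1)z_2\oplus\CC z_1z_2.\]
As $\pi^*\Omega/(z_1z_2)$ is invariant, the two middle summands give $H^-(Y)$ and the other two give $H^+(Y)$. This is (2).

Finally, $H^1(A,-L_1-L_2)=0$ by Kodaira vanishing. Thus $H^1(Y,\OO_Y)^\iota=H^1(A,\OO_A)$, and (3) follows by Hodge symmetry.
\end{proof}

\section{A First Example}\label{first}

Fix an elliptic curve $E$ and an integer $d\geq2$. Choose line bundles $M_1,M_2$ on $E$ of degrees $d$ and $1$, and reduced divisors $B_i\in|2M_i|$. They define double covers $C_1\rightarrow E$ and $C_2\rightarrow E$, of genera $d+1$ and $2$.

For each $N\geq1$, a sublattice of index $N$ in the period lattice of $E$ gives an isogeny $u:E_N\rightarrow E$ of degree $N$. Put $A_N=E\times E_N$ and define
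\[p_1,p_2:A_N\rightarrow E,\qquad p_1(x,y)=x,\quad p_2(x,y)=x+u(y).\]
We will use two properties of these maps:
\begin{itemize}
\item Every fiber of $p_1$ or $p_2$ projects isomorphically onto $E_N$. In particular, both maps have connected fibers.
\item The map $(p_1,p_2):A_N\rightarrow E\times E$ is an isogeny of degree $N$.
\end{itemize}
By the second property, the line bundles $L_i=p_i^*M_i$ and the divisors $p_i^*B_i$ satisfy the hypotheses of Lemma \ref{bidouble}. The resulting surface is
\begin{equation}\label{YN}
Y_N=A_N\times_{E\times E}(C_1\times C_2).
\end{equation}
Its projection to $Y_1=C_1\times C_2$ is an $\iota$-equivariant \'etale cover of degree $N$.

\begin{lemma}\label{Y}
We have $K_{Y_N}^2=8dN$, and pull-back identifies $H^-(Y_1)$ with $H^-(Y_N)$, a space of dimension $d+1$. The map $\psi_{Y_N}$ is generically finite. Its degree is $8N$ if $d=2$, and $4N$ if $d\geq3$.
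\end{lemma}

\begin{proof}
Since $L_i^2=0$ and $L_1.L_2=dN$, we get $K_{Y_N}^2=4(L_1+L_2)^2=8dN$. The fibers of $p_i$ are connected, so $H^0(A_N,L_i)=H^0(E,M_i)$. The claim about $H^-$ now follows from Lemma \ref{bidouble}(2). Consequently $\psi_{Y_N}$ is the cover $Y_N\rightarrow Y_1$ followed by $\psi_{Y_1}$, and it remains to compute the degree for $N=1$.

Let $a_1,\dots,a_d$ be a basis of $H^0(E,M_1)$, and let $b$ span $H^0(E,M_2)$. Then
\begin{equation}\label{psi}
\psi_{Y_1}=(a_1z_2:\dots:a_dz_2:bz_1).
\end{equation}
The section $b$ has a single zero $o$. If $B_2=o+o'$, then $o'\sim o$, so $o'=o$, which is impossible as $B_2$ is reduced. Hence $o\notin B_2$. The function $v=b/z_2$ on $C_2$ therefore has exactly two poles, both simple, and has degree two.

The function field of the image of $\psi_{Y_1}$ is $k(w)$, where
\[k=\CC(a_2/a_1,\dots,a_d/a_1)\subseteq\CC(C_1),\qquad w=\frac{z_1}{a_1}\,v.\]
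The element $w$ is transcendental over $\CC(C_1)$, and $\CC(C_1)(w)=\CC(C_1)(v)$. Thus
\[[\CC(Y_1):k(w)]=[\CC(Y_1):\CC(C_1)(v)]\cdot[\CC(C_1):k]=2\,[\CC(C_1):k].\]
The system $|M_1|$ has degree two onto its image if $d=2$, and is very ample if $d\geq3$. So $[\CC(C_1):k]$ is $4$ or $2$, respectively.
\end{proof}

\begin{example}\label{threefold}
Take $d=2$. Let $H$ be a curve of genus two with its hyperelliptic involution, which is odd, and set
\[T_N=(H\times Y_N)/\iota.\]
The involution of $Y_N$ fixes exactly the $8N$ points $z_1=z_2=0$. Hence $T_N$ has $48N$ terminal singular points of type $\frac12(1,1,1)$, and $K_{T_N}$ is ample. The three-forms on a resolution of $T_N$ are the invariant three-forms on $H\times Y_N$, namely
\[H^0(H,K_H)\otimes H^-(Y_N).\]
So $p_g(T_N)=6$, and the canonical map has degree $\frac12\cdot2\cdot8N=8N$ onto $\PP^1\times\PP^2$. This is an instance of the unboundedness found in \cite{Ha}.
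\end{example}

The singularities of $T_N$ would disappear if the involution of $H$ were free. That cannot happen for an odd involution of a curve, since the quotient is $\PP^1$. For surfaces it can, because a surface with $p_g=0$ need not be simply connected.

\section{Free Odd Involutions on Surfaces}

\begin{proposition}\label{S}
For $k=0,1,2$ there is a smooth canonically polarized surface $S_k$ with $p_g(S_k)=k+1$ and a free odd involution, such that:
\begin{enumerate}
\item[(a)] $K_{S_0}^2=4$.
\item[(b)] $\varphi_{S_1}$ maps onto $\PP^1$, and the components of its general fiber are curves of genus three.
\item[(c)] $K_{S_2}^2=16$, the system $|K_{S_2}|$ is base point free, and $\varphi_{S_2}:S_2\rightarrow\PP^2$ has degree $16$. Moreover, $H^0(S_2,\Omega^1_{S_2})^\iota=0$.
\end{enumerate}
\end{proposition}

The quotient $S_0/\iota$ will be a classical Campedelli surface, cf.\ \cite{Mi}. The surfaces $S_1$ and $S_2$ will have the same quotient, a surface with $p_g=0$ and $K^2=8$ occurring in \cite{Pa,BC}. A surface with the invariants and the canonical degree of $S_2$ is constructed by Rito in \cite{Ri}.

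\begin{proof}
Let $G=(\ZZ/2)^3$, with basis $e_1,e_2,e_3$. Let $\chi_i$ be the character equal to $-1$ on $e_i$ and to $1$ on the other two basis elements, and put $\eta=\chi_1\chi_2\chi_3$.

Suppose that $G$ acts freely on a canonically polarized surface $W$, and that $H^0(W,K_W)^G=0$. For any character $\chi\neq1$, the surface $S=W/\ker\chi$ is then smooth and canonically polarized. The generator of $G/\ker\chi$ is a free odd involution of $S$, and
\begin{equation}\label{iso}
H^0(S,K_S)=H^0(W,K_W)_\chi,\qquad K_S^2=K_W^2/4,
\end{equation}
where the subscript denotes the $\chi$-eigenspace. We apply this to two surfaces $W$.

\medskip\noindent\emph{The surface $S_0$.}
Give $\PP^6$ coordinates $x_\chi$ indexed by the nontrivial characters, and let $G$ act on $x_\chi$ through $\chi$. For seven distinct nonzero numbers $c_\chi$, define $W$ by
\[\sum_\chi c_\chi^{\,j}x_\chi^2=0,\qquad j=0,1,2,3.\]
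All $4\times4$ minors of $(c_\chi^{\,j})$ are nonzero, so every point of $W$ has at least five nonzero coordinates. The Jacobian matrix therefore has rank four along $W$. Thus $W$ is a smooth complete intersection with $K_W=\OO_W(1)$ and $K_W^2=16$.

A nonzero element of $G$ changes the sign of exactly four coordinates. Its fixed points in $\PP^6$ have at most four nonzero coordinates, so the action on $W$ is free. Every element of $G$ has determinant one and preserves each equation. Hence the Poincar\'e residue identifies $H^0(W,K_W)$ equivariantly with the span of the $x_\chi$. Each nontrivial character occurs once and the trivial character does not occur. By \eqref{iso}, we may take $S_0=W/\ker\eta$.

\medskip\noindent\emph{A product of curves.}
Choose linear polynomials $l_1,l_2,l_3$ and a quadratic polynomial $r$ in $\CC[s]$, with five distinct roots in total. Choose quadratic polynomials $q_1,q_2,q_3$ in $\CC[t]$, with six distinct roots in total. Let $D_1$ and $D_2$ be the smooth curves whose function fields are obtained from $\CC(s)$ and $\CC(t)$ by adjoining
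\begin{align*}
D_1:&\quad u_1^2=l_2l_3r,\qquad u_2^2=l_1l_3r,\qquad u_3^2=l_1l_2r,\\
D_2:&\quad y_1^2=q_1,\qquad y_2^2=q_2,\qquad y_3^2=q_3.
\end{align*}
In each row the three radicands are independent modulo squares. So both curves are Galois covers of $\PP^1$ with group $G$, where $u_i$ and $y_i$ have character $\chi_i$. The radicands have even degree, so both covers are unramified at infinity.

On $D_1$ the inertia groups are generated by $e_2+e_3$, $e_1+e_3$, $e_1+e_2$ over the roots of $l_1,l_2,l_3$, and by $e_1+e_2+e_3$ over the roots of $r$. On $D_2$ the inertia group over the roots of $q_i$ is generated by $e_i$. The two lists are disjoint, so $G$ acts freely on $W=D_1\times D_2$. The Riemann--Hurwitz formula gives $g(D_1)=3$ and $g(D_2)=5$. Hence $K_W$ is ample and $K_W^2=64$.

Consider the forms
\[\alpha_i=\frac{ds}{u_i},\qquad\gamma=\frac{dt}{y_1y_2y_3},\qquad\beta_i=y_i\gamma.\]
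Each $\alpha_i$ and each $\beta_i$ is pulled back from a holomorphic form on a quotient curve of genus one. The forms $\gamma$ and $t\gamma$ are pulled back from the genus two curve $y^2=q_1q_2q_3$. Counting dimensions, $\alpha_1,\alpha_2,\alpha_3$ is a basis of $H^0(K_{D_1})$, and $\beta_1,\beta_2,\beta_3,\gamma,t\gamma$ is a basis of $H^0(K_{D_2})$. This gives the following basis of $H^0(W,K_W)$:
\[
\begin{array}{c|c}
\text{form}&\text{character}\\ \hline
\alpha_i\wedge\beta_i&\eta\\
\alpha_i\wedge\beta_j\quad(i\neq j)&\eta\chi_i\chi_j\\
\alpha_i\wedge\gamma,\ \ \alpha_i\wedge t\gamma&\eta\chi_i
\end{array}
\]
The characters in the three rows are products of three, one, and two distinct $\chi_j$, respectively. In particular, none is trivial.

\medskip\noindent\emph{The surface $S_1$.}
Put $S_1=W/\ker(\eta\chi_1)$. By \eqref{iso} and the table, its canonical system is spanned by $\alpha_1\wedge\gamma$ and $\alpha_1\wedge t\gamma$. So $\varphi_{S_1}$ is the function $t$. The group $G$ acts freely on a general fiber of $D_2\rightarrow\PP^1$, so the components of a general fiber of $\varphi_{S_1}$ are copies of $D_1$. This proves (b).

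\medskip\noindent\emph{The surface $S_2$.}
Put $S_2=W/\ker\eta$. Then $K_{S_2}^2=16$, and the forms $\theta_i=\alpha_i\wedge\beta_i$ are a basis of $H^0(S_2,K_{S_2})$. The form $\alpha_i$ vanishes only over $l_i=0$, and $\beta_i$ vanishes only over $q_i=0$. At any point at most one $l_i$ and at most one $q_i$ vanish, so the three forms $\theta_i$ have no common zero.

The defining equations give
\begin{equation}\label{square}
(\theta_1^2:\theta_2^2:\theta_3^2)=(l_1q_1:l_2q_2:l_3q_3).
\end{equation}
For the same reason as above, the $l_iq_i$ are sections of $\OO_{\PP^1\times\PP^1}(1,2)$ without common zeros. This line bundle is ample with self-intersection four, so they define a finite map $\PP^1\times\PP^1\rightarrow\PP^2$ of degree four. The map $(s,t):S_2\rightarrow\PP^1\times\PP^1$ has degree $8\cdot8/4=16$, and squaring the coordinates of $\PP^2$ has degree four. Therefore \eqref{square} yields $4\deg\varphi_{S_2}=16\cdot4$.

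Finally, an $\iota$-invariant one-form on $S_2$ pulls back to a $G$-invariant one-form on $D_1\times D_2$. Such a form is zero because $D_1/G$ and $D_2/G$ are rational. This proves (c).
\end{proof}

\section{Generically Finite Canonical Maps}

We now replace the curve $H$ of Example \ref{threefold} by the surface $S_2$.

\begin{theorem}\label{A}
Let $n\geq4$ and $d\geq2$. There is a smooth canonically polarized $n$-fold $X_1$ admitting, for every $N\geq1$, a connected \'etale cover $X_N\rightarrow X_1$ of degree $N$ such that $\varphi_{X_N}$ is generically finite and
\[p_g(X_N)=3^{n-3}(d+1),\qquad
\deg\varphi_{X_N}=\begin{cases}64N&\text{if }d=2,\\32N&\text{if }d\geq3.\end{cases}\]
If $n=4$, then $K_{X_N}^4=384dN$. If moreover $d=2$, then the canonical image is $\PP^2\times\PP^2\subseteq\PP^8$.
\end{theorem}

\begin{proof}
For $n=4$, set
\[X_N=(S_2\times Y_N)/\iota.\]
By Lemma \ref{quot}(1), this is a smooth canonically polarized fourfold with
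\[K_{X_N}^4=3\cdot16\cdot8dN=384dN.\]
The equivariant \'etale cover $Y_N\rightarrow Y_1$ induces an \'etale cover $X_N\rightarrow X_1$ of degree $N$. Lemma \ref{quot}(2),(3), Lemma \ref{Y}, and Proposition \ref{S}(c) give
\[p_g(X_N)=3(d+1),\qquad\deg\varphi_{X_N}=8\deg\psi_{Y_N},\]
which are the stated values. When $d=2$, both $\varphi_{S_2}$ and $\psi_{Y_N}$ dominate $\PP^2$, so the canonical image is the Segre variety.

For $n>4$, take the product of these fourfolds with $n-4$ copies of a smooth plane quartic curve. The canonical map of the quartic is an embedding in $\PP^2$. Each new factor thus multiplies $p_g$ by three and leaves the canonical degree unchanged.
\end{proof}

Theorem A is the case $d=2$.

\begin{remark}
The step of $(*)$ that fails for these fourfolds is the last one. The Euler characteristic $\chi(\OO)$ is multiplicative in products and in \'etale covers, so
\[\chi(\OO_{X_N})=\tfrac12\,\chi(\OO_{S_2})\,\chi(\OO_{Y_N})=\tfrac12\cdot2\cdot dN=dN.\]
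Thus $K_{X_N}^4=384\chi(\OO_{X_N})$ for all $N$. However, in dimension four $h^{2,0}$ enters $\chi(\OO)$ with a positive sign. The space $H^+(Y_N)$, of dimension $dN+1$, gives two-forms on $X_N$ and contributes nothing to $p_g(X_N)$.
\end{remark}

The fourfolds $X_N$ have irregularity two, by Lemmas \ref{quot}(4) and \ref{bidouble}(3). One more quotient removes the one-forms.

\begin{theorem}\label{regular}
For each $N\geq1$ there is a smooth minimal fourfold $X$ of general type with $q(X)=0$ and $p_g(X)=9$ whose canonical map is generically finite of degree $32N$.
\end{theorem}

\begin{proof}
We make a particular choice of the curves in Section \ref{first}. Let $E$ be the curve $y^2=P_1(v)$, where $P_1=(v-1)(v-2)(v-3)(v-4)$, with origin $(1,0)$. Choose also a Weierstrass equation $y^2=P_2(v)$ for $E$, translating $v$ so that $P_2(0)\neq0$. In both models, $(v,y)\mapsto(v,-y)$ is multiplication by $-1$.

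Let $C_i$ be the smooth model of $y^2=P_i(x^2)$, mapping to $E$ by $v=x^2$. The curves $C_1$ and $C_2$ have genera three and two. So they are double covers of $E$ as in Section \ref{first}, with $d=2$. The hyperelliptic involution $\tau_i(x,y)=(x,-y)$ commutes with the covering involution $(x,y)\mapsto(-x,y)$ and lifts $-1$ on $E$. By \eqref{YN},
\[\tau=(-1,\tau_1,\tau_2)\]
is an involution of $Y_N$ commuting with $\iota$.

Since $Y_N\rightarrow C_1\times C_2$ is \'etale, $\tau$ acts by $-1$ on the tangent space at each of its fixed points. Hence $Y_N/\tau$ has only ordinary double points and has ample canonical divisor. Its minimal resolution $\widetilde Y$ is crepant, so $K_{\widetilde Y}$ is nef and big, and $\iota$ lifts to $\widetilde Y$. The holomorphic forms on $\widetilde Y$ are the $\tau$-invariant holomorphic forms on $Y_N$.

Each $\tau_i$ acts by $-1$ on $H^0(K_{C_i})$, so $(\tau_1,\tau_2)$ acts trivially on $H^0(K_{C_1\times C_2})$. By Lemma \ref{Y}, $\tau$ then acts trivially on $H^-(Y_N)$. It follows that $H^-(\widetilde Y)=H^-(Y_N)$ has dimension three, and that $\deg\psi_{\widetilde Y}=8N/2=4N$. By Lemma \ref{bidouble}(3), the $\iota$-invariant one-forms on $Y_N$ come from $A_N$, and $\tau$ acts on them by $-1$. So $\widetilde Y$ has no nonzero $\iota$-invariant one-form.

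Now Lemma \ref{quot} and Proposition \ref{S}(c) show that $X=(S_2\times\widetilde Y)/\iota$ has the required properties.
\end{proof}

\section{Canonical Maps of Fiber Type}

To obtain large fibers, we twist $Y_N$ so that one of the two summands of $H^-(Y_N)$ disappears. Keep the notation of Section \ref{first} and assume $d\geq3$. Let $P$ be the pull-back to $A_N=E\times E_N$ of a nontrivial two-torsion line bundle on $E_N$. Let $\pi:Y_N'\rightarrow A_N$ be the cover of Lemma \ref{bidouble} defined by
\[L_1=p_1^*M_1,\qquad L_2'=p_2^*M_2+P,\]
with the same branch divisors $p_1^*B_1$ and $p_2^*B_2$ as before.

\begin{lemma}\label{Yprime}
We have $\dim H^-(Y_N')=d$, and $\psi_{Y_N'}$ is $p_1\circ\pi$ followed by the embedding of $E$ by $|M_1|$. A general fiber is the disjoint union of two smooth curves of genus $N+1$, which are exchanged by $\iota$.
\end{lemma}

\begin{proof}
Each fiber of $p_2$ maps isomorphically onto $E_N$. So $L_2'$ restricts to a nontrivial line bundle of degree zero on every such fiber, and $H^0(A_N,L_2')=0$. By Lemma \ref{bidouble}(2), $H^-(Y_N')$ consists of the forms $(a/z_1)\pi^*\Omega$ with $a\in H^0(E,M_1)$. As $M_1$ is very ample, this proves the first assertion.

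Let $x\in E\setminus B_1$. On the elliptic curve $p_1^{-1}(x)$, the bundle $L_1$ is trivial and $f_1$ is a nonzero constant. The preimage of this curve splits into two parts according to the two values of $z_1$, and $\iota$ exchanges them. Each part is the double cover $z_2^2=f_2$ of $p_1^{-1}(x)$. The map $p_2:p_1^{-1}(x)\rightarrow E$ is \'etale of degree $N$, so this double cover has $2N$ branch points. It is therefore connected, of genus $N+1$.
\end{proof}

\begin{theorem}\label{B}
Let $n\geq4$, $f\in\{1,2,3\}$, $d\geq3$, and $N\geq1$. There is a smooth canonically polarized $n$-fold $X$ with $p_g(X)=3^{n-4}(4-f)d$ whose canonical image has dimension $n-f$. A smooth model $F$ of any component of a general fiber of $\varphi_X$ has the following invariants:
\[
\begin{array}{c|ccc}
f&1&2&3\\ \hline
p_g(F)&N+1&3(N+1)&N+1\\
{\rm Vol}(K_F)&2N&16N&24N
\end{array}
\]
\end{theorem}

\begin{proof}
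Taking a product with a smooth plane quartic multiplies $p_g$ by three and does not change the fibers of the canonical map. So it is enough to treat $n=4$. Put
\[X=(S_{3-f}\times Y_N')/\iota.\]
By Lemma \ref{quot}, Proposition \ref{S}, and Lemma \ref{Yprime}, $X$ is smooth and canonically polarized, $p_g(X)=(4-f)d$, and the canonical image is $\PP^{3-f}\times E$.

A component of a general fiber of $\varphi_{S_{3-f}}\times\psi_{Y_N'}$ has the form $\Phi\times\Gamma$, where $\Gamma$ is a curve of genus $N+1$. The factor $\Phi$ is a point if $f=1$, a curve of genus three if $f=2$, and the surface $S_0$ if $f=3$. Since $\iota(\Gamma)$ is disjoint from $\Gamma$, the quotient map is injective on $\Phi\times\Gamma$. Hence $F$ is birational to $\Phi\times\Gamma$. The table follows from
\[p_g(\Phi\times\Gamma)=(N+1)\,p_g(\Phi),\qquad K_{\Phi\times\Gamma}^f=f\cdot K_\Phi^{f-1}\cdot2N,\]
as $p_g(\Phi)=1,3,1$ and $K_\Phi^{f-1}=1,4,4$ in the three cases.
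\end{proof}

Our construction says nothing about base point free canonical systems, as the next example illustrates.

\begin{example}
Let $X_N$ be the fourfold of Theorem \ref{A} with $d=2$. The sections $a_1,a_2$ have no common zero, and $b$ does not vanish on $B_2$. By \eqref{psi}, the common zeros of $H^-(Y_N)$ are exactly the $8N$ fixed points $z_1=z_2=0$. Since $|K_{S_2}|$ is base point free, the base locus of $|K_{X_N}|$ consists of $8N$ disjoint copies of $S_2/\iota$. These surfaces take the place of the singular points in Example \ref{threefold}.
\end{example}

So the following restricted form of the problem is not decided here.

\begin{qn}
Fix $n\geq4$. Is the canonical degree bounded among smooth canonically polarized $n$-folds $X$ for which $|K_X|$ is base point free?
\end{qn}

\begin{thebibliography}{99}

\bibitem{BC} I.~Bauer and F.~Catanese, \emph{Some new surfaces with $p_g=q=0$}, in The Fano Conference, Univ. Torino, Turin, 2004, 123--142.

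\bibitem{Be} A.~Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979), 121--140.

\bibitem{CH} M.~Chen and C.~D.~Hacon, \emph{On the geography of Gorenstein minimal 3-folds of general type}, Asian J. Math. 10 (2006), 757--763.

\bibitem{DG1} R.~Du and Y.~Gao, \emph{On the canonical degrees of Gorenstein threefolds of general type}, Geom. Dedicata 185 (2016), 123--130.

\bibitem{DG2} R.~Du and Y.~Gao, \emph{On abelian canonical $n$-folds of general type}, arXiv preprint.

\bibitem{EL} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem{GPR} C.~Gleissner, R.~Pignatelli, and C.~Rito, \emph{New surfaces with canonical map of high degree}, Comm. Anal. Geom. 30 (2022).

\bibitem{Ha} C.~D.~Hacon, \emph{On the degree of the canonical maps of 3-folds}, Proc. Japan Acad. Ser. A Math. Sci. 80 (2004), 166--167.

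\bibitem{Mi} Y.~Miyaoka, \emph{On numerical Campedelli surfaces}, in Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, 113--118.

\bibitem{Pa} R.~Pardini, \emph{The classification of double planes of general type with $K^2=8$ and $p_g=0$}, J. Algebra 259 (2003), 95--118.

\bibitem{Ri} C.~Rito, \emph{A surface with $q=2$ and canonical map of degree 16}, Michigan Math. J. 66 (2017), 99--105.

\end{thebibliography}
\end{document}
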